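\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
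\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bl}{\boldsymbol l}

\title{Sharp Growth Rates for Typical Distance and Diameter\\
in Exponential and Binomial Nielsen Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give $\PU(D)$, $D=2^n$, the Nielsen metric with penalty $I_k$ on the $N_k$
Pauli directions of weight $k$, and define $\Lambda$ by
$\sum_kN_k\min\{\Lambda,\Lambda^2/I_k\}=D^2$. Suppose that $I_k$ is
nondecreasing, $I_k^{1/k}$ is nonincreasing, and $I_1$ is at most polynomial
in $n$. We prove that the diameter and the distance from the identity to a
Haar-random element both equal $\Lambda$ up to polynomial factors, outside a
set of measure $e^{-D^2/16}$. For the exponential schedule $I_k=b^{2k}$, the
distance is $(4b^2/(b^2+3))^{n/2}$ up to a constant factor when $1<b<3$, and
a second explicit rate takes over at $b=3$. For the binomial schedule
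$I_k=N_k^\alpha$, it is $2^{\alpha n}$ for $\alpha\le1$ and
$4^{\alpha n/(1+\alpha)}$ for $\alpha\ge1$, up to polynomial factors. We also
characterize the schedules whose diameter has the maximal rate $4^n$.

The lower bound measures the accumulated motion of the Pauli directions along
a path. It uses the trace of the second variation for moderate penalties, and
transport to a system with piecewise constant coefficients for steep ones.
Averaging over Clifford frames gives the matching upper bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Nielsen's complexity geometry, the cost of a unitary is its distance from
the identity in a right-invariant metric
\cite{NielsenQIC,NielsenScience,DowlingNielsen}. The metric is specified by a
penalty schedule, which assigns the quadratic coefficient $I_k$ to each of the
$N_k=3^k\binom nk$ Pauli directions acting on exactly $k$ of the $n$ qubits.
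Two standard choices in which the penalty grows gradually are the exponential
schedule $I_k=b^{2k}$ and the binomial schedule $I_k=N_k^\alpha$
\cite{BrownSusskind,Auzzi,BrownBG,BrownPoly}. For both, a typical unitary is
known to be exponentially far from the identity \cite{BrownBG}. We determine
the exponential rate, for all values of $b$ and $\alpha$, and show that the
diameter has the same rate.

A path that uses one weight at a time indicates what to expect. Put $D=2^n$.
Conjugation by a Clifford unitary has polynomial cost and moves the
weight-$k$ subspace to a new position. About $D^2/N_k$ positions are needed to
span the Lie algebra. A Hamiltonian of norm one then splits into that many
pieces, each of norm about $\sqrt{N_k}/D$. Applying the pieces costs about
$D\sqrt{I_k/N_k}$, and changing positions costs about $D^2/N_k$. This suggests
the length
\begin{equation}\label{eq:candidate}
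 \Lambda'=\min_{1\le k\le n}\max\left\{\frac{D^2}{N_k},\,
 D\sqrt{\frac{I_k}{N_k}}\right\}.
\end{equation}
The harder task is to exclude shorter paths. A path can oscillate rapidly to
produce commutators of high order. It can also use Hamiltonians that are small
in the Hilbert--Schmidt norm and exponentially large on a small subspace.
Theorem~\ref{thm:main} shows that, for a class of schedules containing the
exponential ones, neither device gains more than a polynomial factor. Its
proof also covers the binomial schedules.

For the exponential schedule, Corollary~\ref{cor:exp} gives the growth
$2^{\gamma(b)n}$, with
\[
 \gamma(b)=\frac12\log_2\frac{4b^2}{b^2+3}\qquad(1\le b\le3).
\]
In this range the distance is the square root of the harmonic mean of the
penalties. For $b>3$ the cost of changing positions also matters, and
$\gamma(b)$ is given by an entropy equation. It increases strictly to $2$ as
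$b\to\infty$. The binomial family has a corresponding transition at
$\alpha=1$.

\subsection*{Relation to prior work}

Brown derived exponential lower bounds for the typical distance from the
Bishop--Gromov inequality, for a wide range of schedules \cite{BrownBG}. He
also proved polynomial comparisons between complexity geometries and circuit
models \cite{BrownPoly}. Such comparisons do not fix the exponential rate. To
our knowledge, matching upper and lower rates were not known for the
exponential or the binomial family.

Sharp results are available for cliff schedules, which take one value $Q$ at
all weights above two. Fang found the typical distance $(\pi/\sqrt3+o(1))D$
for $Q=D^2$ \cite{Fang}. He extended this to a range of heights and obtained
the lower rate $D^{4/3}$ for the infinite cliff \cite{FangVariable}. Liu and
Zheng also study the diameter of cliff metrics \cite{LiuZheng}. Cliffs appear
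here only as a comparison, and we claim no priority for statements about them.

Our method starts from the main idea of \cite{Fang}. There the equations are
linearized in the frame carried by the path, in which the cheap Pauli
directions form a moving subspace. The motion is bounded one Pauli matrix at a
time, using the fact that a conjugated Pauli matrix is still unitary. After a
transport, the system is compared with one having constant coefficients. The
volume is thus controlled by accumulated motion, with no appeal to a curvature
bound. We use each of these steps. The Jacobi determinant estimate of
\cite{Fang} itself does not apply, since its error grows with the dimension of
the cheap subspace, which is exponential here. We replace polar and Weyl
integration by a Gaussian shift and a counting argument.

Brown, Freedman, Lin, and Susskind conjectured that sufficiently steep
schedules share the long-distance geometry of a critical schedule \cite{BFLS}.
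Corollary~\ref{cor:saturation} restricts where such a schedule can lie. If
raising the penalties no longer changes the exponential rate of the diameter,
then $I_k\ge4^{n-o(n)}N_k$ at every weight proportional to $n$. No exponential
or binomial schedule has this property. We do not address the finer linear
equivalence proposed in \cite{BFLS}.

Several other tools are borrowed. The Gaussian shift is the one used to prove
the dual Sudakov inequality \cite[Section~3.3]{LedouxTalagrand}. Replacing a
drift by sampled impulses combines Maurey's empirical method \cite{Pisier}
with Campbell's randomized product formula \cite{Campbell}, which also
underlies our upper bound. The transport is a version of the normal forms used
for rapidly driven systems \cite{ADHH}, with a separate time scale for each
weight. Products are estimated by the hypercontractive inequality of Montanaro
and Osborne \cite{MontanaroOsborne}.

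\subsection*{Outline of the proof}

Consider paths of length $L$, and choose a weight $K$ for which $M=N_K$ is
about $D^2/L$. To prove that their endpoints have small Haar measure, we may
record slightly fewer than $M$ parameters per unit length. In a weight $k\le K$
this allows us to record averages of the Hamiltonian over intervals of length
about $N_k/M$. We must show that what is left unrecorded has little effect on
the volume.

When $K\ge n/7$, we hide the unrecorded part by Gaussian noise whose averages
over these intervals vanish. The effect of the noise is a trace of the second
variation of the endpoint. It would vanish in weights at most $K$ if the Pauli
directions stood still, so it is bounded by their displacement over one
interval. With $K=0$, the same argument gives a lower bound by the harmonic
mean for every schedule.

When $K<n/7$, this displacement is too large. We instead pass to a frame in
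which all commutators of total weight at most $K$ have piecewise constant
coefficients. Each commutator gains a factor equal to the length of an
averaging interval. These gains compensate for the hypercontractive losses in
long products. The remainder lies in a fixed set of small Gaussian width, and
it can be replaced by impulses from a short list.

Sections~\ref{sec:variation} and~\ref{sec:transport} develop the two
comparisons, and Section~\ref{sec:small-ball} deduces the lower bound.
Section~\ref{sec:upper} constructs short paths. Section~\ref{sec:rates}
evaluates the rates and lists some open questions.

\section{Model and main results}\label{sec:model}

Let $D=2^n$. Write $\tr=D^{-1}\Tr$ and $\|A\|_p=(\tr|A|^p)^{1/p}$, and regard
the complex $D\times D$ matrices as a real Hilbert space with
$\langle A,B\rangle=\Re\tr(A^*B)$. A Pauli matrix is a tensor product of $n$
factors from $\{\one,\sigma_1,\sigma_2,\sigma_3\}$. Its weight is the number of
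nonidentity factors. Let $\g_k$ be the real span of the matrices $iP$ of weight
$k$. Then $\dim\g_k=N_k$, and $\g=\g_1\oplus\cdots\oplus\g_n$ is the Lie algebra
of $\PU(D)$. The component of $X\in\g$ in $\g_k$ is denoted by $X_k$.

A \emph{schedule} is a sequence $I=(I_1,\ldots,I_n)$ with $I_k\ge1$. The norm
\[
 \|X\|_I^2=\sum_{k=1}^nI_k\|X_k\|_2^2
\]
defines a right-invariant metric on $\PU(D)$. We write $d_I(U)$ for the
distance from $[\one]$ to $[U]$, $\diam_I$ for the diameter, $B_I(L)$ for the
open ball of radius $L$ about $[\one]$, and $\mu_D$ for Haar probability
measure. Put $J=\max\{I_1,I_2\}$ and $I_{\max}=\max_kI_k$. A schedule is
\emph{regular} if $I_k$ is nondecreasing and $I_k^{1/k}$ is nonincreasing.

Define $\Lambda\ge1$ and $H\ge1$ by
\begin{equation}\label{eq:Lambda}
 \sum_{k=1}^nN_k\min\left\{\Lambda,\frac{\Lambda^2}{I_k}\right\}=D^2,
 \qquad
 H^2\sum_{k=1}^n\frac{N_k}{I_k}=D^2 .
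\end{equation}
Thus $H^2$ is the harmonic mean of the penalties, up to the factor
$D^2/(D^2-1)$. The $k$th term in the first sum reaches $D^2$ when $\Lambda$
equals the $k$th maximum in \eqref{eq:candidate}. Dividing $\Lambda$ by $n$
divides each term by at least $n$, so
\begin{equation}\label{eq:Lambda-compare}
 \Lambda'/n\le\Lambda\le\Lambda'.
\end{equation}

\begin{theorem}[Typical distance and diameter]\label{thm:main}
There are absolute constants $C,n_0$ such that the following holds for
$n\ge n_0$. Every regular schedule satisfies
\begin{equation}\label{eq:main-lower}
 \mu_D\bigl(B_I(n^{-10}\Lambda)\bigr)\le e^{-D^2/16},
\end{equation}
and every schedule satisfies
\begin{equation}\label{eq:main-upper}
 \diam_I\le Cn^2J^{1/2}\log(2I_{\max})\,\Lambda .
\end{equation}
\end{theorem}

For a sequence of schedules, we say that the geometry has \emph{scale} $f(n)$
if, for some constant $C$ and all large $n$,
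\[
 n^{-C}f(n)\le d_I(U)\le\diam_I\le n^Cf(n)
\]
outside a set of Haar measure at most $e^{-D^2/16}$. A regular schedule has
$I_k\le I_1^k$. Hence it has scale $\Lambda$ whenever $I_1$ is at most
polynomial in $n$. Changing the penalties by polynomial factors does not affect
the scale. In particular, the examples below may be renormalized so that
$I_1=I_2=1$.

\begin{theorem}[Harmonic mean bound]\label{thm:harmonic}
For every $n$ and every schedule,
\[
 \mu_D\bigl(B_I(H/16)\bigr)\le8e^{-3D^2/32}.
\]
\end{theorem}

The growth of $N_k$ is described by the concave function
\[
 \phi(\kappa)=-\kappa\log_2\kappa-(1-\kappa)\log_2(1-\kappa)+\kappa\log_23 .
\]
It has maximum $\phi(3/4)=2$, and
\begin{equation}\label{eq:entropy}
 \frac{2^{n\phi(k/n)}}{n+1}\le N_k\le2^{n\phi(k/n)},\qquad
 2^{\phi'(\kappa)}=\frac{3(1-\kappa)}\kappa,\qquad
 \frac{N_{k+1}}{N_k}=\frac{3(n-k)}{k+1}.
\end{equation}

\begin{corollary}\label{cor:exp}
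Fix $b\ge1$, and let $\kappa_b$ be the root in $(0,3/4]$ of
$\phi(\kappa)+2\kappa\log_2b=2$. The schedule $I_k=b^{2k}$ has scale
$2^{\gamma(b)n}$, where
\[
 \gamma(b)=\begin{cases}
 \dfrac12\log_2\dfrac{4b^2}{b^2+3},&1\le b\le3,\\[8pt]
 2-\phi(\kappa_b),&b\ge3.
 \end{cases}
\]
For $1<b<3$, the polynomial factors can be replaced by absolute constants.
\end{corollary}

\begin{corollary}\label{cor:binomial}
Fix $\alpha>0$. The schedule $I_k=N_k^\alpha$ has scale $2^{\alpha n}$ if
$\alpha\le1$, and scale $4^{\alpha n/(1+\alpha)}$ if $\alpha\ge1$.
\end{corollary}

\begin{corollary}\label{cor:saturation}
Consider a sequence of schedules, not necessarily regular, for which $J$ and
$\log I_{\max}$ are at most polynomial in $n$. Then $\diam_I\le4^{n+o(n)}$.
Moreover, $\diam_I=4^{n-o(n)}$ if and only if
\begin{equation}\label{eq:saturation}
 \min_{k\ge\delta n}\frac{I_k}{N_k}\ge4^{n-o(n)}
 \qquad\text{for every fixed }\delta>0.
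\end{equation}
In that case $d_I(U)=4^{n-o(n)}$ outside a set of measure $e^{-D^2/16}$.
\end{corollary}

Replacing $I_k$ by $\max\{I_k,16^n\}$ for $k\ge3$ always produces a schedule
satisfying \eqref{eq:saturation}. This gives the restriction on critical
schedules stated in the introduction.

\subsection*{Conventions}

Constants are absolute unless a parameter has been fixed. A \emph{control} is a
bounded measurable function $X$ from $[0,L]$ to the skew-Hermitian matrices.
Its propagator $g_X(t,t')$ solves $\partial_tg_X(t,t')=X(t)g_X(t,t')$ with
$g_X(t',t')=\one$, and its endpoint is $g_X=g_X(L,0)$. Every point of $B_I(L)$
is $[g_X]$ for a $\g$-valued control with $\|X(t)\|_I\le1$. Duhamel's formula
gives
\begin{equation}\label{eq:duhamel}
 \|g_X-g_{X'}\|_2\le\int_0^L\|X(t)-X'(t)\|_2\,dt .
\end{equation}

The norms $\|\cdot\|_p$ increase with $p$ and satisfy H\"older's inequality. A
Euclidean ball of radius $\rho$ and dimension $d$ contains an $\eta$-net with
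at most $(1+2\rho/\eta)^d$ points. Let $\Gamma$ be a standard Gaussian vector
in the real Hilbert space of matrices. The \emph{width} of a bounded set $\cT$
of matrices is
\[
 w(\cT)=\E\sup_{T\in\cT}|\langle\Gamma,T\rangle| .
\]
It is unchanged by taking the convex hull or multiplying by fixed unitaries,
and $\|T\|_2\le\sqrt{\pi/2}\,w(\cT)$ for $T\in\cT$.

We use three published inequalities. If $f_1,\ldots,f_r$ are $\rho$-Lipschitz,
Gaussian concentration \cite{LedouxTalagrand} gives
\begin{equation}\label{eq:gauss-max}
 \E\max_if_i(\Gamma)\le\max_i\E f_i(\Gamma)+\rho\sqrt{2\log r}.
\end{equation}
Sudakov's inequality \cite[Theorem~3.18]{LedouxTalagrand} says that $\cT$
contains an $\eta$-net of cardinality at most $\exp\{Cw(\cT)^2/\eta^2\}$.
Finally, quantum hypercontractivity \cite{MontanaroOsborne} gives
\begin{equation}\label{eq:hyper}
 \|Z\|_q\le(q-1)^{l/2}\|Z\|_2\qquad(Z\in\g_l,\ q\ge2).
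\end{equation}

\section{Second variation and moving Pauli directions}\label{sec:variation}

\subsection{Random products and spherical caps}

\begin{lemma}\label{lem:product}
Let $U_1,\ldots,U_r$ be unitaries and $W_1,\ldots,W_r$ independent random
unitaries. Then
\begin{equation}\label{eq:product}
 \E\|W_r\cdots W_1-U_r\cdots U_1\|_2^2\le2\sum_{i=1}^r\|\E W_i-U_i\|_1 .
\end{equation}
If $Z$ is a control on $[0,\ell]$ with $\|Z(t)\|_2\le\rho$, then
\begin{equation}\label{eq:taylor}
 \Bigl\|g_Z-\one-\int_0^\ell Z(t)\,dt\Bigr\|_1\le\frac{\ell^2\rho^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
For unitary $U$ and $W$ we have $\E\|W-U\|_2^2=2\Re\tr U^*(U-\E W)$, which is
at most $2\|\E W-U\|_1$. The expectation of the product is the product of the
contractions $\E W_i$, so \eqref{eq:product} follows by telescoping. The matrix
in \eqref{eq:taylor} equals $\iint_{t'<t}Z(t)Z(t')g_Z(t',0)\,dt'\,dt$, and
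H\"older's inequality applies.
\end{proof}

\begin{lemma}\label{lem:cap}
For every unitary $V$, the set of $[U]$ with $|\tr(V^*U)|\ge1/2$ has Haar
measure at most $2e^{-D^2/8}$. It contains $[U]$ whenever $\|U-V\|_2\le1$.
\end{lemma}

\begin{proof}
The moment $\E|\Tr U|^{2j}$ is the dimension of the commutant of
$\{U^{\otimes j}\}$. By Schur--Weyl duality it is at most $j!$. Hence
$\E\exp(|\Tr U|^2/2)\le2$, and Markov's inequality proves the first assertion.
The second follows from $\|U-V\|_2^2=2-2\Re\tr(V^*U)$.
\end{proof}

\subsection{The trace of the second variation}

Fix $L>0$ and $0\le K\le n$. For each $1\le k\le K$, divide $[0,L]$ into equal
intervals of length $\tau_k$, called $k$-cells. Refine all these partitions by
a partition into equal steps of length $h$. Let $\cH$ be the space of
$\g$-valued controls that are constant on steps, with squared norm
$\int_0^L\|X(t)\|_I^2\,dt$. Let $\cH_0$ consist of those $X\in\cH$ for which
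$X_k$ has mean zero on every $k$-cell, for all $k\le K$. Put
\begin{equation}\label{eq:noise}
 v=\frac{32L}{D^2},\qquad \sigma_k^2=\frac{vN_k}{I_k},\qquad
 \sigma^2=\sum_{k=1}^n\sigma_k^2,
\end{equation}
and let $\beta$ be the centered Gaussian vector in $\cH_0$ with covariance $v$
times the identity. Its coefficients along distinct Pauli matrices are
independent. A coefficient of weight $k\le K$ has covariance
\[
 c_k(t,t')=\frac v{I_k}\left(
 \frac{1_{\{t,t'\text{ in the same step}\}}}h-
 \frac{1_{\{t,t'\text{ in the same $k$-cell}\}}}{\tau_k}\right).
\]
For $k>K$ the second term is absent.

\begin{proposition}\label{prop:variation}
If $X\in\cH$ and $\|X(t)\|_2\le2$ for all $t$, then
\begin{equation}\label{eq:Delta}
 \E\|g_{X+\beta}-g_X\|_2^2\le\Delta:=
 L\sum_{k>K}\sigma_k^2+8L\sum_{k\le K}\sigma_k^2
 \bigl(\tau_k+\sigma\sqrt{\tau_k}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
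For $0\le\theta\le1$, let $g_\theta(t)=g_{X+\sqrt\theta\beta}(t,0)$, and
consider the moving Pauli matrices $P(t)=g_\theta(t)^{-1}Pg_\theta(t)$. They
are unitary and square to $\one$, so
\begin{equation}\label{eq:column}
 \|P(t)P(t')-\one\|_2=\|P(t')-P(t)\|_2\le2\|g_\theta(t)-g_\theta(t')\|_2 .
\end{equation}
If the control is perturbed by $Z$, the quadratic term in the endpoint is
$g_\theta(L)\iint_{t'<t}\widetilde Z(t)\widetilde Z(t')$, where
$\widetilde Z=g_\theta^{-1}Zg_\theta$. The endpoint is a smooth function on the
finite-dimensional space $\cH$, with bounded derivatives. Gaussian integration
by parts therefore gives
\begin{equation}\label{eq:second-variation}
 \frac d{d\theta}\E g_\theta(L)=-\E\Bigl[g_\theta(L)\sum_{k=1}^n
 \sum_{P\text{ of weight }k}\ \iint_{t'<t}c_k(t,t')P(t)P(t')\,dt'\,dt\Bigr].
\end{equation}

We first apply the same identity to the propagator over a subinterval $[t',t]$
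of length at most $\tau$. Since $c_k$ is symmetric and
$\int|c_k(\cdot,r)|\,dr\le2v/I_k$, the derivative has norm at most
$\sigma^2\tau$. By \eqref{eq:product} with one factor, the noise changes this
propagator by at most $2\sigma^2\tau$ in mean square. Without noise, it is
within $2\tau$ of $\one$. Thus
\begin{equation}\label{eq:oscillation}
 \E\|g_\theta(t)-g_\theta(t')\|_2\le2\tau+\sqrt{2\sigma^2\tau}
 \qquad(|t-t'|\le\tau).
\end{equation}

Now return to $[0,L]$. A weight $k>K$ contributes at most $L\sigma_k^2/2$ to
the norm of \eqref{eq:second-variation}. For $k\le K$, we have
$\iint_{t'<t}c_k=0$ and $\iint_{t'<t}|c_k|\le Lv/I_k$, and $c_k$ is supported
on $|t-t'|\le\tau_k$. We may therefore replace $P(t)P(t')$ by
$P(t)P(t')-\one$. By \eqref{eq:column} and \eqref{eq:oscillation}, the
contribution is at most $4L\sigma_k^2(\tau_k+\sigma\sqrt{\tau_k})$. Integration
in $\theta$ gives $\|\E g_{X+\beta}-g_X\|_2\le\Delta/2$, and
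\eqref{eq:product} completes the proof.
\end{proof}

\subsection{A volume comparison}

\begin{theorem}\label{thm:volume}
Put $\eta=1/(8n(1+L))$. If $\Delta\le1/8$, then
\[
 \mu_D\bigl(B_I(L)\bigr)\le8e^{-3D^2/32}
 \prod_{k\le K}\left(1+\frac2\eta\right)^{N_kL/\tau_k}.
\]
\end{theorem}

\begin{proof}
For each $k\le K$, fix an $\eta$-net in the $\|\cdot\|_2$-unit ball of $\g_k$.
Let $\cF$ be the family of controls $F=\sum_{k\le K}F_k$ such that $F_k$ is
constant on $k$-cells and takes values in this net. The product in the
statement bounds $|\cF|$.

Take a point of $B_I(L)$, represented by the endpoint $U$ of a control of speed
at most one. Average the control over each step. The controls are uniformly
bounded, so this changes the endpoint by $O_D(Lh)$. Since $\Delta$ does not
depend on $h$, we may choose $h$ to make the change at most $1/8$ for all $U$.
Let $X^0$ be the orthogonal projection of the averaged control onto $\cH_0$, so
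that $\|X^0\|_{\cH}^2\le L$. The complementary projection consists of the cell
means. Round them to obtain $F\in\cF$, and put $X=F+X^0$. Then
$\|X(t)\|_2\le2$, and $\|g_X-U\|_2\le1/4$ by \eqref{eq:duhamel}.

Let $\mathcal A=\{Z\in\cH_0:\|g_{F+Z}-U\|_2\le1\}$.
Proposition~\ref{prop:variation} and Markov's inequality give
$\Prob\{X^0+\beta\in\mathcal A\}\ge1/2$. The density of $X^0+\beta$ with
respect to the law of $\beta$ has second moment
$\exp(\|X^0\|_{\cH}^2/v)\le e^{D^2/32}$. By Cauchy--Schwarz,
$\Prob\{\beta\in\mathcal A\}\ge\frac14e^{-D^2/32}$. Hence
\[
 \sum_{F\in\cF}\Prob\bigl\{|\tr(g_{F+\beta}^*U)|\ge\tfrac12\bigr\}
 \ge\tfrac14e^{-D^2/32}\qquad\text{for every }[U]\in B_I(L).
\]
Integrate over $[U]$. By Lemma~\ref{lem:cap}, the integral of the left side is
at most $2|\cF|e^{-D^2/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Take $K=0$ and $L=H/16$. Then $\Delta=32L^2/H^2=1/8$, and the product in
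Theorem~\ref{thm:volume} is empty.
\end{proof}

\section{Comparison with a piecewise constant system}\label{sec:transport}

Throughout this section, $1\le K\le n/7$ and $x^2\ge11n/K$. In particular,
$x^2\ge77$. Put $M=N_K$ and $a=\sqrt M\,x^{-K}$. We assume that
\begin{equation}\label{eq:hyp}
 I_k\ge x^{2k}\quad(k\le K),\qquad \sum_{k>K}\frac{N_k}{I_k}\le a^2 .
\end{equation}
By \eqref{eq:entropy},
\begin{equation}\label{eq:eighteen}
 N_l\le18^{l-K}M\qquad(1\le l\le K).
\end{equation}

\subsection{Graded products}

For $l\le K$, let $\cZ_l=\{Z\in\g_l:\|Z\|_2\le x^{-l}\}$. A \emph{word} is a
sequence $\bl=(l_0,\ldots,l_r)$ of positive integers with sum $|\bl|\le K$.
Assign to it the coefficient
\[
 \omega(\bl)=\prod_{i=0}^{r-1}18^{\,l_0+\cdots+l_i-K},
\]
which is $1$ when $r=0$. Since $K-(l_0+\cdots+l_i)\ge\sum_{j>i}l_j$,
\begin{equation}\label{eq:omega}
 \omega(\bl)\le\prod_{j=0}^r18^{-jl_j}.
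\end{equation}
For $1\le m\le K$, let $\cC_m$ be the convex hull of the matrices
\[
 \omega(\bl)\,Z_{\pi(0)}\cdots Z_{\pi(r)},\qquad
 |\bl|=m,\quad Z_j\in\cZ_{l_j},
\]
where $\pi$ is an arbitrary permutation. This set is compact and symmetric, and
it contains $\cZ_m$. Its elements involve only Pauli matrices of weight at most
$m$. For a matrix $A=\sum_Pa_PP$, write $\|A\|_W=\sum_P|a_P|$. This norm is
submultiplicative.

\begin{lemma}\label{lem:graded}
Let $A\in\cC_m$.
\begin{enumerate}
\item[(i)] If $B\in\cC_{m'}$ and $m+m'\le K$, then $18^{m-K}AB$ and
$18^{m-K}BA$ belong to $\cC_{m+m'}$.
\item[(ii)] $\|A\|_2\le1$.
\item[(iii)] $18^{m-K}\|A\|_W\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, it suffices to consider the products that generate these sets.
Concatenating two words increases the partial sums of the second one. Thus
$\omega(\bl\bl')\ge18^{|\bl|-K}\omega(\bl)\omega(\bl')$, which proves (i).

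Set $q_j=1+4\cdot324^j$. Then \eqref{eq:hyper} gives
\begin{equation}\label{eq:holder}
 \|Z\|_{q_j}\le18^{jl}(2/x)^l\quad(Z\in\cZ_l),
 \qquad\sum_{j\ge0}\frac1{q_j}<\frac14 .
\end{equation}
Use the exponent $q_j$ for $Z_j$ in H\"older's inequality. By \eqref{eq:omega},
$\|A\|_2\le(2/x)^m\le1$, proving (ii).

For (iii), we have $\|Z\|_W^2\le N_lx^{-2l}$ for $Z\in\cZ_l$. Treating the
first partial sum separately in the proof of \eqref{eq:omega} gives
$18^{m-K}\omega(\bl)\le18^{l_0-K}\prod_{j\ge1}18^{-(j-1)l_j}$. Hence
\[
 \bigl(18^{m-K}\|A\|_W\bigr)^2\le
 4^{-K}N_{l_0}\Bigl(\frac4{x^2}\Bigr)^{l_0}
 \prod_{j\ge1}N_{l_j}\Bigl(\frac1{324^{j-1}x^2}\Bigr)^{l_j}.
\]
For every $y>0$ we have $N_ly^l\le(1+3y)^n\le e^{3ny}$. The right side is
therefore at most $4^{-K}\exp(15.1\,n/x^2)$. This is at most one because
$n/x^2\le K/11$ and $15.1/11<\log4$.
\end{proof}

Let $\cE_0=\{Z\in\bigoplus_{k>K}\g_k:\|Z\|_I\le1\}$. Define $\cE$ to be the
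closed convex hull of all matrices $\zeta PEP'$, where
$\zeta\in\{\pm1,\pm i\}$, $P$ and $P'$ are Pauli matrices, and
\[
 E\in\cE_0\quad\text{or}\quad
 E=AB,\quad A\in\cC_m,\ B\in\cC_{m'},\ m+m'>K .
\]
A matrix $S\in\g$ has imaginary Pauli coefficients, so
\begin{equation}\label{eq:E-module}
 \ad_S\cE\subseteq2\|S\|_W\,\cE .
\end{equation}

\subsection{Transport of the low weights}

Let $L\ge1$ and $\epsilon=1/(100n)$. For $m\le K$, divide $[0,L]$ into equal
$m$-cells of length $\tau_m$, chosen so that
\begin{equation}\label{eq:tau}
 \tfrac12\epsilon\,18^{m-K}\le\tau_m\le\epsilon\,18^{m-K}.
\end{equation}

\begin{proposition}\label{prop:transport}
Let $X$ be a $\g$-valued control on $[0,L]$ with $\|X(t)\|_I\le1$. There are
$\g$-valued controls $F_1,\ldots,F_K,R$ such that
\[
 g_X=g_{F_1+\cdots+F_K+R}.
\]
Each $F_m$ is constant on $m$-cells and takes values in $2\cC_m$, and
$R(t)\in6n\cE$ for all $t$.
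\end{proposition}

\begin{proof}
Let $S:[0,L]\to\g$ be Lipschitz, with $S(0)=S(L)=0$. The path
$e^{-S(t)}g_X(t,0)$ has the same endpoints as $g_X(t,0)$, and its control is
\begin{equation}\label{eq:gauge}
 e^{-S}Xe^S-e^{-S}(e^S)'=
 \sum_{r\ge0}(-1)^r\ad_S^r\left(\frac X{r!}-\frac{S'}{(r+1)!}\right).
\end{equation}
We construct $S=S_1+\cdots+S_K$ recursively. Here the subscript on $S$ and $F$
labels a stage of the construction, and $S_m=0$ for $m>K$. For positive
integers $m_0,\ldots,m_r$, put
\[
 T(m_0,\ldots,m_r)=(-1)^r\ad_{S_{m_r}}\cdots\ad_{S_{m_1}}
 \left(\frac{X_{m_0}}{r!}-\frac{S_{m_0}'}{(r+1)!}\right).
\]
Given $S_1,\ldots,S_{m-1}$, set
\[
 Y_m=X_m+\sum_{r\ge1}\ \sum_{m_0+\cdots+m_r=m}T(m_0,\ldots,m_r).
\]
Let $F_m$ be the average of $Y_m$ over each $m$-cell, and put
$S_m(t)=\int_0^t(Y_m-F_m)$. All these functions are $\g$-valued, and $S_m$
vanishes at the ends of every $m$-cell. The terms of \eqref{eq:gauge} whose
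indices sum to $m\le K$ add up to $Y_m-S_m'=F_m$. Let $R$ be the sum of the
terms whose indices sum to more than $K$.

We claim that $Y_m(t)\in2\cC_m$. Whenever this holds, convexity and
\eqref{eq:tau} give
\begin{equation}\label{eq:S-bounds}
 F_m\in2\cC_m,\qquad S_m'\in4\cC_m,\qquad S_m\in4\epsilon\,18^{m-K}\cC_m .
\end{equation}
By Lemma~\ref{lem:graded}(i), it follows that
$\ad_{S_m}\cC_{m'}\subseteq8\epsilon\,\cC_{m+m'}$ for $m+m'\le K$. Also
$X_m\in\cC_m$ by \eqref{eq:hyp}. If the claim holds below $m$, each term in
$Y_m$ with $r$ commutators thus lies in $5(8\epsilon)^r\cC_m/r!$. There are at
most $n^r$ such terms, and $1+5(e^{8\epsilon n}-1)<2$. This proves the claim by
induction.

It remains to estimate $R$. By \eqref{eq:S-bounds},
Lemma~\ref{lem:graded}(iii), and \eqref{eq:E-module}, we have
$\ad_{S_m}\cE\subseteq8\epsilon\cE$. The definition of $\cE$ also gives
$\ad_{S_m}\cC_{m'}\subseteq8\epsilon\cE$ when $m+m'>K$. Consider a term of $R$,
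and apply its commutators in order. If $m_0>K$, the innermost factor is already
in $\cE/r!$. Otherwise the expression lies in a multiple of some $\cC_{m'}$
until the sum of the indices first exceeds $K$, and in a multiple of $\cE$ from
then on. In both cases the term lies in $5(8\epsilon)^r\cE/r!$. There are at
most $n^{r+1}$ terms with $r$ commutators, so
$R(t)\in5ne^{8\epsilon n}\cE\subseteq6n\cE$.
\end{proof}

\subsection{The width of the remainder}

As in \eqref{eq:column}, we gain by replacing a general element of $\g_l$ by a
Pauli matrix, whose operator norm is one. We do so for the factor of largest
weight in a product, and use nets for the others.

\begin{proposition}\label{prop:width}
One has $w(\cE)\le Cn\log n\cdot a$.
\end{proposition}

\begin{proof}
By \eqref{eq:hyp}, $w(\cE_0)\le(\sum_{k>K}N_k/I_k)^{1/2}\le a$.

Fix two words $\bl,\bl'$ whose total sum $m$ satisfies $K<m\le2K$, and fix an
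ordering of their $s$ letters, where $2\le s\le2K$. Let $\cT$ be the set of
products in this order, with one factor from $\cZ_l$ for each letter $l$,
multiplied by $\omega(\bl)\omega(\bl')$. Let $l_*$ be a largest letter, and let
$l_{**}$ be a largest one among the remaining letters. Then $l_{**}\le m/2$.

Give the letter in position $j$ of either word the H\"older exponent $q_j$. The
reciprocals sum to less than $1/2$. By \eqref{eq:omega} and \eqref{eq:holder},
every $T\in\cT$ satisfies $\|T\|_2\le\rho:=(2/x)^m$. If the factor belonging to
$l_*$ is $x^{-l_*}iP$, we may use its operator norm. The resulting product
$T_P$ satisfies $\|T_P\|_2\le2^{m-l_*}x^{-m}$.

Fix all factors except the one belonging to $l_*$. The supremum of
$|\langle\Gamma,T\rangle|$ over this factor is
$(\sum_P\langle\Gamma,T_P\rangle^2)^{1/2}$, where $P$ has weight $l_*$. It is a
$\rho$-Lipschitz function of $\Gamma$. By \eqref{eq:eighteen}, the square of
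its expectation is at most
\begin{equation}\label{eq:column-sum}
 N_{l_*}4^{m-l_*}x^{-2m}
 \le a^2\Bigl(\frac4{18}\Bigr)^{K-l_*}\Bigl(\frac4{x^2}\Bigr)^{m-K}\le a^2 .
\end{equation}
In each of the other $s-1$ balls, choose a net whose mesh is $1/(2s)$ times the
radius. By multilinearity, restricting these factors to the nets reduces the
supremum of $|\langle\Gamma,T\rangle|$ by at most a factor two. The number of
choices is at most $\exp\{sN_{l_{**}}\log(1+4s)\}$. Moreover,
\begin{equation}\label{eq:net-term}
 N_{l_{**}}\rho^2\le18^{m/2-K}M\,4^mx^{-2m}
 =a^2\Bigl(\frac4{\sqrt{18}}\Bigr)^K
 \Bigl(\frac{4\sqrt{18}}{x^2}\Bigr)^{m-K}\le a^2 .
\end{equation}
Equations \eqref{eq:gauss-max}, \eqref{eq:column-sum}, and \eqref{eq:net-term}
give $w(\cT)\le Ca\sqrt{n\log n}$.

Finally, $\cE$ lies in the closed convex hull of the sets $\zeta P\cT P'$ and
$\zeta P\cE_0P'$. There are at most $4D^4(1+4^K(2K)!)=e^{O(n\log n)}$ such
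sets. The supremum over each is a Lipschitz function of $\Gamma$, with constant
at most $\sqrt{\pi/2}$ times its width. A second application of
\eqref{eq:gauss-max} proves the proposition.
\end{proof}

\subsection{Counting endpoints}

\begin{proposition}\label{prop:count}
Let $n$ be sufficiently large and $L\le D^2$. Fix a control $F$ on $[0,L]$ with
$\|F(t)\|_2\le D$, and a set $\cT$ of skew-Hermitian matrices with
$Lw(\cT)\le D/n^3$. There is a set of at most $\exp(CD^2/n^2)$ unitaries such
that, for every control $R$ with values in $\cT$, the endpoint $g_{F+R}$ is
within $\|\cdot\|_2$-distance $1/2$ of this set.
\end{proposition}

\begin{proof}
Write $w=w(\cT)$, and let $j_*$ be the largest integer with
$2^{j_*}\le D^2/n^3$. Then $j_*\le2n$ and $Lw2^{-j_*/2}=O(n^{-3/2})$. By
Sudakov's inequality, $\cT$ contains a net of mesh $Cw2^{-j/2}$ and cardinality
at most $\exp(2^j)$, for each $j\ge0$. Let $\pi_j$ be a Borel nearest-point map
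onto this net, put $\pi_{-1}=0$, and define $R_j=\pi_j(R)-\pi_{j-1}(R)$. The
values of $R_j$ lie in a fixed set of at most $\exp(2^{j+1})$ skew-Hermitian
matrices, of norm at most $\rho_j=Cw2^{-j/2}$. By \eqref{eq:duhamel}, replacing
$R$ by $R_0+\cdots+R_{j_*}$ changes the endpoint by $O(n^{-3/2})$.

We now replace the $R_j$, one at a time, by instantaneous impulses. At stage
$j$, call everything other than $R_j$ the background. It consists of a control
and the finitely many impulses inserted earlier. Divide $[0,L]$ into
$\nu_j=2^{j_*-j}$ intervals of length $\ell=L/\nu_j$. In each interval choose
an independent uniform time $t$, remove $R_j$, and insert the factor
$e^{\ell R_j(t)}$ at time $t$.

On one interval, let $V(t)$ be the background propagator from the left end, let
$V$ be its final value, and put $Z(t)=V(t)^{-1}R_j(t)V(t)$. The propagator over
the interval is $Vg_Z$ before the replacement and, almost surely,
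$Ve^{\ell Z(t)}$ after it. Since $\E\,\ell Z(t)=\int Z$, the estimate
\eqref{eq:taylor} gives $\|\E Ve^{\ell Z(t)}-Vg_Z\|_1\le\ell^2\rho_j^2$. By
\eqref{eq:product}, some choice of the times changes the endpoint by at most
\[
 (2\nu_j\ell^2\rho_j^2)^{1/2}=O\bigl(Lw2^{-j_*/2}\bigr)=O(n^{-3/2}).
\]
The total change over all stages is $O(n^{-1/2})$.

We are left with an alternating product of $\nu=\sum_j\nu_j\le2^{j_*+1}$
impulses and $\nu+1$ propagators of $F$. Round the times down to multiples of
$D^{-6}$, keeping the order of the impulses. This changes the product by at
most $2(\nu+1)D^{-5}$. The total error is less than $1/2$ for large $n$.

The rounded product is determined by the values of the impulses, their rounded
times, and the order in which the stages are interleaved. The logarithm of the
number of possibilities is at most
\[
 \sum_{j\le j_*}\nu_j2^{j+1}+\nu\log(D^8+1)+\nu\log(j_*+1)
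 =O(n2^{j_*})=O(D^2/n^2).\qedhere
\]
\end{proof}

\section{Small-ball estimates and the lower bound}\label{sec:small-ball}

The two comparisons together cover every position of the cutoff $K$.

\begin{proposition}\label{prop:small-ball}
Let $n$ be sufficiently large and $1\le K\le3n/4$. Put $\kappa=K/n$ and
$M=N_K$, and define $x\ge1$ by
\begin{equation}\label{eq:x}
 x^{2K}=D^2\,2^{-n\phi(\kappa)}.
\end{equation}
If $I_k\ge x^{2k}$ for $k\le K$ and $\sum_{k>K}N_k/I_k\le Mx^{-2K}$, then
\[
 \mu_D\bigl(B_I(n^{-7}x^{2K})\bigr)\le e^{-D^2/16}.
\]
\end{proposition}

\begin{proof}
Put $\Theta=x^{2K}$ and $L=n^{-6}\Theta$. By \eqref{eq:entropy},
$M\Theta\le D^2$. If $L<1$, the radius in the statement is less than $1/16$,
and Theorem~\ref{thm:harmonic} applies because $H\ge1$. We assume $L\ge1$ and
estimate the larger ball $B_I(L)$.

\emph{The case $\kappa\ge1/7$.} The function
$\psi(\kappa)=2\kappa\phi'(\kappa)+\phi(\kappa)-2$ is concave, since its
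derivative $3\phi'(\kappa)-2/((1-\kappa)\log2)$ is decreasing. Also
$\psi(3/4)=0$ and $\psi(1/7)=0.009\ldots>0$. Hence $\psi\ge0$ on $[1/7,3/4]$,
which says that $x\le3(1-\kappa)/\kappa$. By \eqref{eq:entropy},
$N_{k+1}/N_k\ge x$ for $k<K$. The numbers $u_k=N_k/M$ therefore satisfy
\begin{equation}\label{eq:u}
 u_k\le x^{k-K}\le1,\qquad \frac{u_k^2}{I_k}\le\frac1\Theta\qquad(k\le K).
\end{equation}
Choose cells with $u_k/2\le\tau_k\le u_k$. In \eqref{eq:noise} we have
$v\le1/M$, so $\sum_{k>K}\sigma_k^2\le\Theta^{-1}$ and $\sigma_k^2\le u_k/I_k$
for $k\le K$. Using \eqref{eq:u} and $I_k\ge1$, we obtain for $k\le K$
\[
 \sigma_k^2\le\Theta^{-1/2},\qquad
 \sigma_k^2\sqrt{\tau_k}\le\Theta^{-3/4},\qquad
 \sigma_k^2\tau_k\le\Theta^{-1}.
\]
Thus $\sigma\le\sqrt{n+1}\,\Theta^{-1/4}$, and \eqref{eq:Delta} gives
$\Delta=O(n^{3/2}L/\Theta)\le1/8$. The logarithm of the product in
Theorem~\ref{thm:volume} is $O(n^2LM)=O(D^2/n^4)$. That theorem gives the
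required bound.

\emph{The case $\kappa<1/7$.} Here $\phi(\kappa)<1$, so
$x^2\ge2^{1/\kappa}\ge11/\kappa$, and Section~\ref{sec:transport} applies. By
Proposition~\ref{prop:transport}, each point of $B_I(L)$ is represented by
$g_{F+R}$, where $F=\sum_{m\le K}F_m$ and $R$ takes values in
$\cT=6n\cE\cap\g$.

The values of $F_m$ lie in the ball of radius two in
$\g_1\oplus\cdots\oplus\g_m$, by Lemma~\ref{lem:graded}(ii). This space has
dimension at most $2\cdot18^{m-K}M$. Round the values to a fixed net of mesh
$1/(4nL)$ in the ball. The endpoint changes by at most $1/4$, and the rounded
control has norm at most $2n\le D$. By \eqref{eq:tau}, the logarithm of the
number of rounded controls is at most
\[
 \sum_{m\le K}\frac L{\tau_m}\cdot2\cdot18^{m-K}M\cdot O(n)
 =O(n^3LM)=O(D^2/n^3).
\]
Proposition~\ref{prop:width} gives $w(\cT)\le n^3a$ for large $n$. Therefore
\[
 Lw(\cT)\le n^{-3}\sqrt{M\Theta}\le D/n^3 .
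\]
Apply Proposition~\ref{prop:count} to each rounded control. Every point of
$B_I(L)$ then has a representative within distance one of a fixed set of
$\exp\{O(D^2/n^2)\}$ unitaries. Lemma~\ref{lem:cap} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-lower}]
Let $K$ be the smallest positive integer at most $3n/4$ with $N_K\Lambda>D^2$.
If there is none, then $\Lambda\le D^2/N_{\lfloor3n/4\rfloor}=O(n)$, and
Theorem~\ref{thm:harmonic} suffices.

Otherwise, the $K$th term of the first sum in \eqref{eq:Lambda} is less than
$N_K\Lambda$, so $I_K>\Lambda$. By monotonicity,
\begin{equation}\label{eq:heavy}
 I_k>\Lambda\qquad(k\ge K).
\end{equation}
If $K=1$, this gives $\Lambda=H$, and we again use
Theorem~\ref{thm:harmonic}. Suppose $K\ge2$, and define $M$ and $x$ as in
Proposition~\ref{prop:small-ball}. Minimality gives
$M\le3nN_{K-1}\le3nD^2/\Lambda$. Together with \eqref{eq:entropy}, this yields
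\[
 \frac\Lambda{3n(n+1)}\le x^{2K}\le\frac{D^2}M<\Lambda .
\]
Since $I_k^{1/k}$ is nonincreasing, $I_k\ge I_K^{k/K}\ge x^{2k}$ for $k\le K$.
By \eqref{eq:heavy} and \eqref{eq:Lambda},
\[
 \sum_{k>K}\frac{N_k}{I_k}\le\frac{D^2}{\Lambda^2}<\frac M\Lambda
 \le Mx^{-2K}.
\]
Proposition~\ref{prop:small-ball} applies, and $n^{-7}x^{2K}\ge n^{-10}\Lambda$
for $n\ge4$.
\end{proof}

This proof uses monotonicity of $I_k$ only through \eqref{eq:heavy}. We shall
need this observation for the binomial schedule.

\section{Clifford averaging and the upper bound}\label{sec:upper}

For $\lambda\ge1$, put
\[
 p_k=\min\left\{\frac1{I_k},\frac1\lambda\right\},\qquad
 T(\lambda)=\sum_{k=1}^nN_kp_k .
\]

\begin{proposition}\label{prop:upper}
For every schedule and every $\lambda\ge1$,
\begin{equation}\label{eq:upper}
 \diam_I\le\frac{4\pi D}{\sqrt{T(\lambda)}}
 +Cn^2J^{1/2}\log(2I_{\max})\,\frac{D^2}{\lambda T(\lambda)} .
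\end{equation}
\end{proposition}

\begin{proof}
Right invariance gives $d_I(UV)\le d_I(U)+d_I(V)$. A one- or two-qubit gate has
a centered logarithm of weight at most two and $\|\cdot\|_2$-norm at most
$\pi$. Its distance is therefore at most $\pi J^{1/2}$. Every Clifford unitary
$Q$ is a product of $O(n^2)$ such gates \cite{AaronsonGottesman}, so
$d_I(Q)=O(n^2J^{1/2})$.

Let $\Pi$ act on $\g_k$ as multiplication by $p_k$, and put
$\bar p=T(\lambda)/(D^2-1)$ and $u=1/(\lambda\bar p)\ge1$. Fix $X\in\g$ with
$\|X\|_2=\rho$. For a uniformly random Clifford unitary $Q$, set
\[
 Z=\bar p^{\,-1}\,\Pi\Ad_Q^{-1}X,\qquad \widehat X=\Ad_QZ .
\]
The Clifford group permutes the nonidentity Pauli matrices transitively, up to
sign. Averaging a diagonal operator over this group therefore gives its mean
eigenvalue times the identity. Since $p_k^2\le p_k/\lambda$ and
$I_kp_k^2\le p_k$,
\begin{equation}\label{eq:twirl}
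 \E\widehat X=X,\qquad \E\|\widehat X\|_2^2\le u\rho^2,\qquad
 \E\|Z\|_I^2\le\rho^2/\bar p .
\end{equation}

Take $r=\lceil128u\rceil$ independent copies, and let
$W=\prod_{i=1}^rQ_ie^{Z_i/r}Q_i^{-1}$. By \eqref{eq:taylor} and
\eqref{eq:twirl}, $\|\E e^{\widehat X/r}-e^{X/r}\|_1\le u\rho^2/r^2$. Thus
\eqref{eq:product} gives $\E\|W-e^X\|_2^2\le\rho^2/64$. By Markov's inequality,
some outcome satisfies both $\|W-e^X\|_2\le\rho/4$ and
$r^{-1}\sum_i\|Z_i\|_I\le2\rho/\sqrt{\bar p}$. For this outcome,
\[
 d_I(W)\le\frac{2\rho}{\sqrt{\bar p}}+Cn^2J^{1/2}u .
\]
We have $|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$, and subtracting
the trace does not increase $\|\cdot\|_2$. Hence $[W^{-1}e^X]=[e^{X'}]$ for
some $X'\in\g$ with $\|X'\|_2\le\rho/2$.

Every element of $\PU(D)$ is $[e^X]$ with $\|X\|_2\le\pi$. Apply the preceding
step $j=\lceil\log_2(2I_{\max})\rceil$ times. The remaining element has
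distance at most $\pi2^{-j}I_{\max}^{1/2}\le\pi$. Summing the costs and using
$1/\bar p\le D^2/T(\lambda)$ proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-upper}]
By \eqref{eq:Lambda}, $T(\Lambda)=D^2/\Lambda^2$. Take $\lambda=\Lambda$ in
\eqref{eq:upper}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Growth rates and further questions}\label{sec:rates}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The schedule is regular, so it has scale $\Lambda$. The function $\phi$ varies
by $O(n^{-1}\log n)$ on intervals of length $1/n$. By
\eqref{eq:Lambda-compare} and \eqref{eq:entropy}, $\Lambda$ is within a
polynomial factor of $2^{\gamma n}$, where
\[
 \gamma=\min_{0\le\kappa\le1}\max\{f_1(\kappa),f_2(\kappa)\},\qquad
 f_1=2-\phi,\qquad f_2=1-\tfrac12\phi+\kappa\log_2b .
\]
The function $f_1$ decreases on $[0,3/4]$. The function $f_2$ is convex, with
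minimum $\frac12\log_2(4b^2/(b^2+3))$ at $\kappa_*=3/(3+b^2)\le3/4$. On
$[0,3/4]$ we have $f_1\le f_2$ exactly when $\kappa\ge\kappa_b$. Consequently
$\gamma=f_2(\kappa_*)$ if $\kappa_*\ge\kappa_b$, and $\gamma=f_1(\kappa_b)$
otherwise.

Since $\phi'(\kappa_*)=2\log_2b$, the sign of $\kappa_*-\kappa_b$ is that of
$\chi(\kappa_*)$, where $\chi(\kappa)=\phi(\kappa)+\kappa\phi'(\kappa)-2$. The
derivative $2\phi'(\kappa)-1/((1-\kappa)\log2)$ is strictly decreasing, and
$\chi(1/4)=\chi(3/4)=0$. Thus $\kappa_*\ge\kappa_b$ exactly when $b\le3$, and
the inequality is strict for $1<b<3$. This gives the formula for $\gamma(b)$.

Now let $1<b<3$. We have $\sum_kN_k/I_k=(1+3/b^2)^n-1$, so
$H=(1+o(1))2^{\gamma(b)n}$. Theorem~\ref{thm:harmonic} gives the lower bound.
For the upper bound, take $\lambda=n^5H$. The strict inequality
$f_1(\kappa_*)<f_2(\kappa_*)$ implies $\gamma(b)<2\kappa_*\log_2b$. Hence there
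is $\kappa'<\kappa_*$ such that $I_k\ge\lambda$ for $k\ge\kappa'n$ and large
$n$. The numbers $N_k/I_k$ are proportional to binomial probabilities with
parameter $\kappa_*$. By the law of large numbers,
$T(\lambda)=(1-o(1))D^2/H^2$. Since $\log I_{\max}=O_b(n)$,
Proposition~\ref{prop:upper} gives $\diam_I\le(4\pi+o(1))H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
Here $\Lambda'=\min_k\max\{D^2/N_k,\,DN_k^{(\alpha-1)/2}\}$. Up to factors
$O(n)$, the numbers $N_k$ take every value between $1$ and $D^2$. For
$\alpha\le1$, both entries are nonincreasing in $N_k$, and $\Lambda'$ is
$D^\alpha$ up to polynomial factors. For $\alpha>1$, the entries balance at
$N_k=D^{2/(1+\alpha)}$, where they equal $D^{2\alpha/(1+\alpha)}$. The upper
bound follows from \eqref{eq:main-upper}.

The sequence $N_k$ is log-concave with $N_0=1$, so $I_k^{1/k}$ is
nonincreasing. The schedule is not monotone for $k>3n/4$, and we must check
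\eqref{eq:heavy} directly. For $k\ge K$, unimodality gives
$N_k\ge\min\{N_K,3^n\}$. We know that $I_K>\Lambda$. Also
$3^{\alpha n}>\Lambda$ for large $n$, because $\Lambda\le n^C2^{\alpha n}$ in
both cases. Hence \eqref{eq:heavy} holds, and so does \eqref{eq:main-lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:saturation}]
Taking $k=1$ in \eqref{eq:candidate} gives $\Lambda\le J^{1/2}D^2$, so
$\diam_I\le4^{n+o(n)}$ by \eqref{eq:main-upper}.

Suppose that $\diam_I=4^{n-o(n)}$. Then $\Lambda\ge4^{n-o(n)}$. For
$k\ge\delta n$, the number $N_k$ is exponentially large, and so
$N_k\Lambda>D^2$. By \eqref{eq:Lambda}, $N_k\Lambda^2/I_k\le D^2$. This is
\eqref{eq:saturation}.

Conversely, assume \eqref{eq:saturation}. Fix $0<\delta<\kappa<3/4$, let
$K=\lfloor\kappa n\rfloor$, and define $x$ by \eqref{eq:x}. Then $x$ is bounded
in terms of $\kappa$, and $x^{2K}=2^{n(2-\phi(\kappa))+o(n)}$. For large $n$,
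\eqref{eq:saturation} gives $I_k\ge x^{2K}$ for $k\ge\delta n$, and
\[
 \sum_{k>K}\frac{N_k}{I_k}\le4^{-n+o(n)}\le N_Kx^{-2K}.
\]
The schedule $x^{2\delta n}I$ therefore satisfies the hypotheses of
Proposition~\ref{prop:small-ball}. It follows that
$d_I(U)\ge n^{-7}x^{2K-\delta n}$ outside a set of measure $e^{-D^2/16}$. Let
$\delta\downarrow0$ and then $\kappa\downarrow0$.
\end{proof}

\subsection*{Further questions}

For the exponential schedule with $1<b<3$, we have shown that the typical
distance lies between $H/16$ and $(4\pi+o(1))H$. The constant $\pi/\sqrt3$
found for the cliff in \cite{Fang} is a natural candidate for the limit of
$d_I(U)/H$. The Gaussian shift loses a constant factor, and a proof would need
a finer volume estimate.

For $b>3$, the upper and lower bounds differ by a power of $n$. We have not
tried to optimize this power. Its true value should depend on how cheaply the
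weight-$K$ subspace can be moved to a nearly independent position.

Regularity ensures that a commutator of total weight above $K$ is no cheaper
than a direction of weight $K$. This fails for a schedule that stays bounded up
to a weight proportional to $n$ and then jumps. The bound \eqref{eq:main-upper}
still holds, but commutators may give shorter paths, and the growth rate
remains to be determined.

\end{document}
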